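\documentclass[11pt, oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hess}{Hess}
\newcommand{\str}{\mathrm{str}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ucM}{{\widetilde{M}}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title[Cup products of De Rham classes]{Cup products of De Rham classes\\ via a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frigerio and Milizia showed that, on a closed negatively curved manifold, integration over barycentrically straightened simplices turns the wedge product of closed forms of degree at least $3$ into the cup product in bounded cohomology.

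We give a short proof of their theorem, based on Stokes' formula and a partition of unity. The only estimate it requires is the bound on the volumes of straight simplices, which is already needed to define the integration map.

The same argument computes the cup product of a De Rham class with an arbitrary bounded class. It also applies to the geodesic straightening, for which it covers forms of degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ with negative sectional curvature. Differential forms are one of the few explicit sources of classes in its real bounded cohomology $H^\bullet_b(M)$. A \emph{straightening} replaces each singular simplex $\sigma$ by a simplex $\str(\sigma)$ of controlled shape. If the straight $k$-simplices have uniformly bounded volumes, then $\sigma\mapsto\int_{\str(\sigma)}\omega$ is a bounded cocycle for every $\omega$ in the space $C\Omega^k(M)$ of closed $k$-forms. This gives a map
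\[
\Psi^k\colon C\Omega^k(M)\to H^k_b(M)\ ,
\]
whose values are known as \emph{De Rham classes}. The volume bound holds for $k\geq 2$ in the case of the geodesic straightening, and for $k\geq 3$ in the case of the barycentric one. For the geodesic straightening $\Psi^2$ is injective \cite{BG,Battista}, so De Rham classes are plentiful, and one would like to know how they multiply.

The purpose of this note is to give a simple proof of the following theorem of Frigerio and Milizia.

\begin{thm_intro}[{\cite[Theorem 1]{FM}}]\label{main:thm}
Let $\Psi^\bullet$ be defined by the barycentric straightening of $M$. If $p,q\geq 3$, $\omega_1\in C\Omega^p(M)$ and $\omega_2\in C\Omega^q(M)$, then
\[
\Psi^{p+q}(\omega_1\wedge\omega_2)=\Psi^p(\omega_1)\cup\Psi^q(\omega_2)\ .
\]
\end{thm_intro}

The proof becomes easier if one forgets that the second factor is a De Rham class. What we actually show is the following.

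\begin{thm_intro}\label{general:thm}
Fix a straightening on $M$ with bounded volumes in all degrees $\geq p$. Let $\omega\in C\Omega^p(M)$ and $\beta\in H^q_b(M)$, $q\geq 1$, and let $\eta\in C\Omega^q(M)$ represent the image of $\beta$ in $H^q(M)$. Then
\[
\Psi^p(\omega)\cup\beta=\Psi^{p+q}(\omega\wedge\eta)\ .
\]
\end{thm_intro}

Theorem~\ref{main:thm} is the case $\beta=\Psi^q(\omega_2)$, $\eta=\omega_2$. The same choice shows that, for the geodesic straightening, the formula of Theorem~\ref{main:thm} holds for all $p,q\geq 2$.

\begin{cor_intro}\label{main:cor}
In the setting of Theorem~\ref{general:thm}, we have $\Psi^p(\omega)\cup\beta=0$ if $p+q>n$, or if $\omega$ is exact, or if $\beta$ vanishes in $H^q(M)$.
\end{cor_intro}
\begin{proof}
In each case $\omega\wedge\eta$ has a primitive. Its degree is $p+q-1\geq p$, so integrating it over straight simplices gives a bounded cochain, whose coboundary represents $\Psi^{p+q}(\omega\wedge\eta)$.
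\end{proof}

Several cases of Corollary~\ref{main:cor} were known. Marasco \cite{Marasco} treated exact $2$-forms, Bucher and Frigerio \cite{BF} treated forms of top degree, and \cite[Corollary 2]{FM} concerns two barycentric De Rham classes with $p,q\geq3$ and $p+q>n$. The first two papers also cover manifolds that are not closed, which we do not consider.

\subsection{Comparison with earlier proofs}

The proof in \cite{FM} takes place in $M\times M$. It needs a pointwise bound on the $p$- and $q$-dimensional Jacobians of straight $(p+q)$-simplices, the Eilenberg--Zilber theorem, and a homotopy with bounded volumes which reconciles the straightening with the cross product. Theorem~\ref{general:thm} needs none of these. We convert a bounded cocycle into a differential form one degree at a time, by means of a partition of unity. At each step the cup product changes by the coboundary of a cochain which integrates bounded forms over straight simplices of dimension at least $p$, and which is therefore bounded.

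The conversion is the one in Weil's proof of De Rham's theorem \cite{Weil}; see also \cite[\S\S 8--9]{BT}. The idea of coning a bounded cocycle over an orbit and localizing the cones inside the integral comes from \cite{Marasco} and \cite{BF}. In particular, the primitive found in \cite{BF} is the term $j=0$ of the sum in \eqref{key:eq} below, with a fundamental domain in place of a partition of unity. Our contribution is to carry this construction through all the steps of Weil's argument.

To keep the proof of Theorem~\ref{main:thm} complete, we establish the volume bound for barycentric simplices in Section~\ref{bary:sec}. That section is a shortened form of known arguments \cite{BCG,CW,FM}. It is independent of Section~\ref{cup:sec}, where Theorem~\ref{general:thm} is proved.

\section{Preliminaries}

We write $M=\ucM/\Gamma$, where $\ucM$ is the Riemannian universal covering, and we fix a point $o\in\ucM$. Forms on $M$ are identified with $\Gamma$-invariant forms on $\ucM$. They are bounded, because $M$ is compact. All coefficients are real.

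\subsection{Bounded cohomology}

A singular cochain is \emph{bounded} if it is bounded as a function on singular simplices, and $H_b^\bullet(M)$ is the cohomology of the complex of such cochains.

A \emph{vertex $k$-cochain} is a $\Gamma$-invariant function $z\colon\ucM^{k+1}\to\R$. We view it as the singular cochain on $M$ which evaluates $z$ on the vertices of any lift of a simplex. The coboundary and the cup product of vertex cochains are then given by
\begin{align*}
\delta z(x_0,\dots,x_{k+1})&=\sum_{i=0}^{k+1}(-1)^i z(x_0,\dots,\widehat{x}_i,\dots,x_{k+1})\ ,\\
(z\cup z')(x_0,\dots,x_{k+l})&=z(x_0,\dots,x_k)\, z'(x_k,\dots,x_{k+l})\ .
\end{align*}

\subsection{Straightenings}

As in \cite{BF}, we consider straight simplices that are determined by a tuple of points of $\ucM$.

\begin{defn}
A \emph{straightening} assigns to each $(x_0,\dots,x_k)\in\ucM^{k+1}$, $k\geq 0$, a $C^1$ simplex $[x_0,\dots,x_k]\colon\Delta^k\to\ucM$. The assignment must be $\Gamma$-equivariant, and the $i$-th face of $[x_0,\dots,x_k]$ must be $[x_0,\dots,\widehat{x}_i,\dots,x_k]$. The straightening has \emph{bounded volumes in degree $k$} if the $k$-dimensional volumes of these $k$-simplices, counted with multiplicity, are uniformly bounded.
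\end{defn}

The geodesic straightening, obtained by iterated geodesic coning, is an example (see \cite[Section 3.1]{BF} on its $C^1$ parametrization). It has bounded volumes in all degrees $\geq 2$ by \cite{IY}.

If a singular simplex $\sigma$ of $M$ has a lift with vertices $x_0,\dots,x_k$, then $\str(\sigma)$ is the projection of $[x_0,\dots,x_k]$. The geodesic homotopies between the lifts and their straightenings are equivariant and compatible with faces. They therefore give a chain homotopy between $\str$ and the identity, which sends each $k$-simplex to a signed sum of $k+1$ simplices (cf.~\cite[Proposition 8.11]{Frigerio}). Hence a bounded cocycle $z$ is boundedly cohomologous to $z\circ\str$, and \emph{every class in $H^\bullet_b(M)$ is represented by a bounded vertex cocycle}.

\subsection{Integration of forms}

For $\omega\in\Omega^k(M)$, let $I(\omega)$ be the vertex cochain
\[
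I(\omega)(x_0,\dots,x_k)=\int_{[x_0,\dots,x_k]}\omega\ .
\]
Stokes' formula gives $\delta I(\omega)=I(d\omega)$. Since $\str$ is chain homotopic to the identity, $I$ induces the De Rham isomorphism onto the singular cohomology $H^\bullet(M)$. If the straightening has bounded volumes in degree $k$, then $I(\omega)$ is bounded, and for closed $\omega$ we set $\Psi^k(\omega)=[I(\omega)]\in H^k_b(M)$.

\section{The barycentric straightening}\label{bary:sec}

\subsection{Definition}

Rescaling the metric does not affect the simplices defined below, so we assume that the curvature is at most $-1$. For $\xi\in\partial_\infty\ucM$, let $B_\xi$ be the Busemann function centered at $\xi$ and vanishing at $o$. It is a $C^2$ function with unit gradient and uniformly bounded Hessian, and Hessian comparison gives
\begin{equation}\label{hess:eq}
\Hess B_\xi(v,v)\geq \|v\|^2-dB_\xi(v)^2
\end{equation}
for every tangent vector $v$; see \cite{HIH,BLPS}.

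Let $\{\nu_x\}_{x\in\ucM}$ be the Patterson--Sullivan measures on $\partial_\infty\ucM$, normalized to have mass one. They form a $\Gamma$-equivariant family and have full support \cite{Knieper}. Given $x_0,\dots,x_k\in\ucM$ and $a=(a_0,\dots,a_k)\in\Delta^k$, put $\mu_a=\sum_i a_i^2\nu_{x_i}$. The function $\int B_\xi\,d\mu_a(\xi)$ has positive definite Hessian and a unique minimum point $s(a)$, and $s\colon\Delta^k\to\ucM$ is $C^1$ by the implicit function theorem. The \emph{barycentric straightening} is defined by $[x_0,\dots,x_k]=s$; see \cite{LS,CW}.

\subsection{Volumes of barycentric simplices}

\begin{prop}\label{volume:prop}
The barycentric straightening has bounded volumes in every degree $k\geq 3$.
\end{prop}
\begin{proof}
We bound the Jacobian of $s$ at a point $a$. We may assume that $ds_a$ is injective, and we call $W$ its image. The mass $m=\sum_i a_i^2$ of $\mu_a$ lies in $[\frac1{k+1},1]$. For $v,w\in W$, set
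\[
K(w,v)=\int\Hess B_\xi(w,v)\,d\mu_a(\xi)\ ,\qquad H(v)=\int dB_\xi(v)^2\,d\mu_a(\xi)\ .
\]
Differentiating the identity $\int (dB_\xi)_{s(a)}\,d\mu_a(\xi)=0$ in a direction $u\in T_a\Delta^k$ and applying the Cauchy--Schwarz inequality, we get
\[
|K(ds_a(u),v)|=2\,\Bigl|\sum_i u_i\,a_i\int dB_\xi(v)\,d\nu_{x_i}(\xi)\Bigr|\leq 2\,\|u\|\sqrt{H(v)}\ .
\]
Let $v_1,\dots,v_k$ be an orthonormal basis of $W$ which diagonalizes $K$, with eigenvalues $0<\lambda_1\leq\dots\leq\lambda_k$, and let $h_j=H(v_j)$. The last inequality says that the functional $\langle ds_a(\cdot),v_j\rangle$ has norm at most $2\sqrt{h_j}/\lambda_j$. By Hadamard's determinant inequality,
\[
|\det ds_a|\leq 2^k\,\frac{\sqrt{h_1\cdots h_k}}{\lambda_1\cdots\lambda_k}\ .
\]
We have $\sum_j h_j\leq m\leq1$ because $\|dB_\xi\|=1$, and $\lambda_j\geq m-h_j$ by \eqref{hess:eq}. So, for $j\geq 2$,
\[
h_j\leq m-h_1\leq\lambda_1\ ,\qquad 2\lambda_j\geq\lambda_1+\lambda_j\geq 2m-h_1-h_j\geq m\ .
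\]
As $k\geq3$, it follows that $\sqrt{h_1\cdots h_k}\leq\sqrt{h_2h_3}\leq\lambda_1$, and then that $|\det ds_a|\leq 2^k(2/m)^{k-1}\leq 2^k(2k+2)^{k-1}$.
\end{proof}

\section{Cup products with De Rham classes}\label{cup:sec}

In this section the straightening is arbitrary.

\subsection{Cochains with values in forms}

For $r,j\geq 0$, let $A^{r,j}$ be the space of all maps $f\colon\ucM^{r+1}\to\Omega^j(\ucM)$ such that
\[
\gamma^*f(\gamma x_0,\dots,\gamma x_r)=f(x_0,\dots,x_r)\qquad\text{for all }\gamma\in\Gamma\ .
\]
No regularity in the variables $x_i$ is required. We call $f$ \emph{bounded} if its values are bounded forms, with a common bound. The alternating sum $\delta\colon A^{r,j}\to A^{r+1,j}$ commutes with the exterior derivative $d\colon A^{r,j}\to A^{r,j+1}$, which acts on the values.

A vertex $r$-cochain is an element of $A^{r,0}$ whose values are constant functions. A $j$-form on $M$ is the same as an element $f\in A^{0,j}$ with $\delta f=0$, since this equation says that $f(x_0)$ does not depend on $x_0$.

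To $f\in A^{r,j}$ we associate the vertex $(j+r)$-cochain
\[
J(f)(x_0,\dots,x_{j+r})=\int_{[x_0,\dots,x_j]}f(x_j,\dots,x_{j+r})\ .
\]
This operation includes both products that we wish to compare. Indeed, if $\omega$ and $\eta$ are forms on $M$ and $z$ is a vertex cochain, then
\begin{equation}\label{ends:eq}
J(\omega\wedge z)=I(\omega)\cup z\ ,\qquad J(\omega\wedge\eta)=I(\omega\wedge\eta)\ .
\end{equation}

\begin{lemma}\label{stokes:lem}
For every $f\in A^{r,j}$ we have $\delta J(f)=J(df)+(-1)^jJ(\delta f)$.
\end{lemma}
\begin{proof}
Put $N=j+r+1$. By Stokes' formula, the right-hand side takes on $(x_0,\dots,x_N)$ the value
\begin{multline*}
\sum_{i=0}^{j+1}(-1)^i\int_{[x_0,\dots,\widehat{x}_i,\dots,x_{j+1}]}f(x_{j+1},\dots,x_N)\\
+\sum_{i=j}^{N}(-1)^i\int_{[x_0,\dots,x_j]}f(x_j,\dots,\widehat{x}_i,\dots,x_N)\ .
\end{multline*}
The last term of the first sum cancels the first term of the second. The remaining terms are $(-1)^iJ(f)(x_0,\dots,\widehat{x}_i,\dots,x_N)$, for $0\leq i\leq N$.
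\end{proof}

\begin{lemma}\label{cone:lem}
Let $f\in A^{r,j}$, $r\geq 1$, be bounded and satisfy $\delta f=0$ and $df=0$. Then $f=\delta g$ for some $g\in A^{r-1,j}$ such that $g$ and $dg$ are bounded.
\end{lemma}
\begin{proof}
Since $M$ is compact, there is a compactly supported smooth function $\phi\geq 0$ on $\ucM$ whose translates $\phi_\gamma=\phi\circ\gamma^{-1}$, $\gamma\in\Gamma$, form a locally finite partition of unity. Define
\[
g(x_1,\dots,x_r)=\sum_{\gamma\in\Gamma}\phi_\gamma\, f(\gamma o,x_1,\dots,x_r)\ .
\]
Then $g$ is equivariant and bounded. Expanding $\delta f(\gamma o,x_0,\dots,x_r)=0$ shows that $\delta g=\sum_\gamma\phi_\gamma f=f$. Finally, $df=0$ gives
\[
dg(x_1,\dots,x_r)=\sum_{\gamma\in\Gamma}d\phi_\gamma\wedge f(\gamma o,x_1,\dots,x_r)\ .
\]
This is bounded, because the continuous $\Gamma$-invariant function $\sum_\gamma\|d\phi_\gamma\|$ is bounded.
\end{proof}

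\subsection{Proof of Theorems~\ref{general:thm} and~\ref{main:thm}}

Represent $\beta$ by a bounded vertex cocycle $z$, and set $f_0=z\in A^{q,0}$. For $j=0,\dots,q-1$, apply Lemma~\ref{cone:lem} to $f_j\in A^{q-j,j}$ to get a bounded $g_j\in A^{q-j-1,j}$ with $\delta g_j=f_j$, and set
\[
f_{j+1}=(-1)^{j+1}dg_j\ .
\]
The induction can proceed because $f_{j+1}$ is bounded, $df_{j+1}=0$, and $\delta f_{j+1}=\pm\, df_j=0$. It ends with an element $f_q\in A^{0,q}$ killed by $\delta$ and $d$, that is, with a closed $q$-form on $M$.

As $\omega$ is closed, Lemma~\ref{stokes:lem} gives
\[
(-1)^{p+j}\,\delta J(\omega\wedge g_j)=J(\omega\wedge f_j)-J(\omega\wedge f_{j+1})\ .
\]
Summing over $j$ and using \eqref{ends:eq}, we obtain
\begin{equation}\label{key:eq}
I(\omega)\cup z-I(\omega\wedge f_q)=\delta\sum_{j=0}^{q-1}(-1)^{p+j}J(\omega\wedge g_j)\ .
\end{equation}

This identity holds for a closed form of any degree in place of $\omega$. For the constant function $1$, it says that $z$ and $I(f_q)$ define the same class in ordinary cohomology. By De Rham's theorem, $f_q=\eta+d\theta$ for some $\theta\in\Omega^{q-1}(M)$. Substituting this in \eqref{key:eq} yields
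\[
I(\omega)\cup z-I(\omega\wedge\eta)=(-1)^p\,\delta\Bigl(I(\omega\wedge\theta)+\sum_{j=0}^{q-1}(-1)^{j}J(\omega\wedge g_j)\Bigr)\ .
\]
Each cochain in the parentheses integrates uniformly bounded forms over straight simplices of a fixed dimension between $p$ and $p+q-1$. These simplices have uniformly bounded volumes, so each of the cochains is bounded. Thus $\Psi^p(\omega)\cup\beta=\Psi^{p+q}(\omega\wedge\eta)$, which proves Theorem~\ref{general:thm}.

By Proposition~\ref{volume:prop}, Theorem~\ref{general:thm} applies to the barycentric straightening whenever $p\geq3$, and $\Psi^q(\omega_2)$ is defined whenever $q\geq 3$. The image of this class in $H^q(M)$ is represented by $\omega_2$. Taking $\omega=\omega_1$, $\beta=\Psi^q(\omega_2)$ and $\eta=\omega_2$ proves Theorem~\ref{main:thm}. \qed

\end{document}
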